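\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Generators of solvable groups]{Generators of solvable groups and of
their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mel'nikov asked whether the number of generators of a finitely generated
residually finite group is bounded in terms of the numbers of generators of
its finite quotients. Such bounds are known for polycyclic groups and for
metabelian groups, while Wise gave counterexamples which contain nonabelian
free groups. We settle the question for solvable groups, and with it the
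question for amenable groups. There is a chain $G_2<G_3<\cdots$ of
torsionfree residually finite groups of derived length~$3$ such that $G_n$
requires exactly $n$ generators, although each inclusion induces an
isomorphism of profinite completions. In particular, every finite quotient of
every $G_n$ is generated by two elements. Neither the derived length~$3$ nor
the number two can be lowered. For distinct primes $p$ and $q$, there are
similar chains of groups which are extensions of metabelian groups of
exponent $pq$ by~$\Z$.
\end{abstract}

\maketitle

\section*{Introduction}
\label{sec:intro}

The usual way to show that a group cannot be generated by few elements is to
find a finite quotient which cannot. For a finitely generated group $G$, the
best lower bound that this method can give for the minimum number of
generators $d(G)$ is the number $\delta(G)$ of topological generators of the
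profinite completion $\widehat{G}$. In problem~6.31 of the Kourovka
Notebook~\cite{Kourovka}, O. V. Mel'nikov asked whether $d(G)$ is bounded by
a function of $\delta(G)$ when $G$ is residually finite. We will show that
for solvable groups of derived length~$3$ it is not, and indeed that for
these groups $d(G)$ is not bounded by any function of $\widehat{G}$ itself.
The precise statements are collected in section~\ref{sec:results}.

The examples are split extensions of wreath products such as $\Z\wr\Z$. Every
two-sided sequence of $0$'s and $1$'s determines a module for the wreath
product, and we assemble these modules over compact sets of sequences. Finite
quotients detect only the periodic sequences in such a set, but a generating
set has to account for all of them. We use $k$ sets, each the closure of its
periodic sequences, which have no periodic sequence in common but all
accumulate at the same nonperiodic one. In the finite quotients every
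sequence is then counted at most once, while the nonperiodic sequence is
counted $k$ times and forces the number of generators to grow linearly
with~$k$.

For the classes of solvable groups which have been studied before, the answer
to Mel'nikov's question is affirmative. P. Linnell and
D. Warhurst~\cite{L-W} proved that $d(G)\leq\delta(G)+1$ when $G$ is
virtually polycyclic, and a simpler proof was given by M. Kassabov and
N. Nikolov~\cite{K-N}. For metabelian groups, G. A. Noskov~\cite{Noskov}
showed that $d(G)-\delta(G)$ can be arbitrarily large, but that $d(G)$ is at
most a quadratic function of $\delta(G)$. The question for arbitrary groups
was answered negatively by D. Wise~\cite{Wise}, who obtained groups with
$\delta(G)=3$ and $d(G)$ arbitrarily large from a residually finite version
of the Rips construction. That method depends on small cancellation theory
and produces groups with nonabelian free subgroups. We know of no earlier
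counterexample which is solvable, or even amenable.

Several ingredients of our construction have a history. The plan of mapping a
residually finite group onto something that its finite quotients cannot
detect is the one followed by Wise, and before him by V. Platonov and
O. Tavgen'~\cite{P-T} in their construction of proper inclusions which induce
isomorphisms of profinite completions. Tavgen'~\cite{Tavgen} found such
inclusions among solvable groups, and Nikolov and D. Segal~\cite{N-S} used
residually finite modules with the same finite images to build uncountably
many $4$-generator groups of derived length~$4$ with a common profinite
completion. The use of infinite modules over wreath products to produce
pathology in derived length~$3$ goes back to P. Hall~\cite{Hall}. Our modules
are modules over the algebras associated to subshifts (see for
example~\cite{Nekrashevych}), and the approximation of a subshift by periodic
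orbits was used for a different group-theoretic purpose by R. Grigorchuk and
K. Medynets~\cite{G-M}.

None of this theory is needed to read the proofs. We construct the groups in
section~\ref{sec:modules}, and determine their finite quotients in
section~\ref{sec:finite}. In section~\ref{sec:generators} we estimate their
numbers of generators and prove the main theorem.
Section~\ref{sec:varieties} combines it with Noskov's bound, to decide
Mel'nikov's question for most products of abelian varieties of groups. Some
problems which remain open are given in section~\ref{sec:questions}.

\section[Results]{Statement of results}
\label{sec:results}

For a finitely generated group $G$, we write $d(G)$ for the smallest
cardinality of a generating set, and $\delta(G)$ for the largest value of
$d(F)$ as $F$ ranges over the finite quotients of $G$. Then
$\delta(G)\leq d(G)$, and $\delta(G)$ is the smallest number of elements that
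generate a dense subgroup of $\widehat{G}$. We say that a class of groups has
the \emph{Mel'nikov property} if there is a function $f$ such that
$d(G)\leq f(\delta(G))$ for every finitely generated residually finite group
$G$ in the class. An inclusion of groups is a \emph{profinite isomorphism} if
it induces an isomorphism of their profinite completions.

For $m\geq2$, let $\A_m$ be the class of abelian groups of exponent dividing
$m$, and let $\A_0$ be the class of all abelian groups. The product
$\A_{m_1}\cdots\A_{m_l}$ is the variety of groups $G$ which have a series of
normal subgroups $1=N_0\leq N_1\leq\cdots\leq N_l=G$ with
$N_i/N_{i-1}\in\A_{m_i}$.

In these terms, we prove the following.
\begin{enumerate}
\setlength{\itemsep}{1 ex}
\item For each $r\geq2$ there is a chain $G_r<G_{r+1}<\cdots$ of profinite
isomorphisms between torsionfree residually finite groups of derived
length~$3$, with $\delta(G_n)=r$ and $d(G_n)=n$ for all $n\geq r$
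(theorem~\ref{thm:main}).
\item For distinct primes $p$ and $q$, the same holds with groups in
$\A_p\A_q\A_0$ in place of torsionfree groups (theorem~\ref{thm:main}).
\item In both cases, every subgroup of finite index in $G_n$ requires at
least $(n-r+1)/3$ generators (theorem~\ref{thm:main}).
\item The solvable groups of derived length at most $l$ have the Mel'nikov
property if and only if $l\leq2$ (corollary~\ref{coro:length}).
\item Let $s$ be the largest index with $m_s=0$. The variety
$\A_{m_1}\cdots\A_{m_l}$ has the Mel'nikov property if $s\leq 2$, and does
not have it if $s\geq3$ and $m_1\cdots m_{s-1}$ is not a prime power
(corollary~\ref{coro:varieties}).
\end{enumerate}

\noindent The condition $r\geq2$ is necessary. A finitely generated
residually finite group whose finite quotients are all cyclic is abelian, and
hence is itself cyclic.

We write $\N$ for the set of positive integers. Modules are left modules, the
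product in a split extension $M\rtimes Q$ is $(f,g)(f',g')=(f+gf',gg')$, and
$[g,h]=ghg^{-1}h^{-1}$.

\section[Sequences and modules]{Sequences and modules}
\label{sec:modules}

In this section we associate a group $G(P)$ to each partition $P$ of $\N$
into finitely many infinite sets. The main result is
proposition~\ref{prop:upper}, which gives upper bounds for the numbers of
generators of these groups.

Give $\{0,1\}^{\Z}$ the product topology, and let $\sigma$ be the shift,
$(\sigma x)_i=x_{i+1}$. For a real number $\beta$ with $1/2<\beta<1$, define
$x^\beta\in\{0,1\}^{\Z}$ by
\[x^\beta_i=\lfloor(i+1)\beta\rfloor-\lfloor i\beta\rfloor\ .\]
These are the sequences of Morse and Hedlund~\cite{M-H}. For all $i$ and all
$L\geq 1$, the sum $x_i^\beta+\cdots+x_{i+L-1}^\beta$ equals
$\lfloor(i+L)\beta\rfloor-\lfloor i\beta\rfloor$, so
\begin{equation}
\bigl|\,x_i^\beta+\cdots+x_{i+L-1}^\beta-L\beta\,\bigr|<1\ .
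\tag{$*$}
\end{equation}
If $\beta$ is rational, then $x^\beta$ is periodic.

Put $\theta=(\sqrt5-1)/2$, so that $1/2<\theta<2/3$, and put $y=x^\theta$.
Fix distinct rational numbers $\theta_1,\theta_2,\ldots$ in the interval
$(1/2,1)$ which converge to $\theta$, and let $O_n$ be the $\sigma$-orbit of
$x^{\theta_n}$. The sets $O_n$ are finite. They are pairwise disjoint, since
by $(*)$ the $1$'s in any member of $O_n$ have density $\theta_n$. For an
infinite subset $S$ of $\N$, let $X_S$ be the closure of
$\bigcup_{n\in S}O_n$. It is compact and $\sigma$-invariant.

\begin{lemma}
Let $S$ be an infinite subset of $\N$.
\begin{enumerate}
\item[{\rm(a)}] No sequence in $X_S$ has two consecutive $0$'s.
\item[{\rm(b)}] The periodic sequences in $X_S$ are exactly the members of
the $O_n$ with $n\in S$. Each of them is an isolated point of $X_S$.
\item[{\rm(c)}] $\sigma^jy\in X_S$ for every $j\in\Z$.
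\end{enumerate}
\label{lem:sequences}
\end{lemma}

\begin{proof}
By $(*)$, $x_i^\beta+x_{i+1}^\beta>2\beta-1>0$. Having no two consecutive
$0$'s is a closed condition, so (a) follows.

Let $z$ be an accumulation point of $\bigcup_{n\in S}O_n$. Since each $O_n$
is finite, $z$ is a limit of points taken from orbits $O_n$ with
$n\to\infty$. Passing to the limit in $(*)$ gives
$|z_0+\cdots+z_{L-1}-L\theta|\leq1$ for all $L$. Thus the $1$'s in $z$ have
irrational density, and $z$ is not periodic. Every point of $X_S$ which is
not such an accumulation point is isolated in $X_S$ and lies in some $O_n$
with $n\in S$. This proves~(b).

For $i\neq0$, the number $i\theta$ is not an integer. So for each $i$ we have
$\lfloor i\theta_n\rfloor=\lfloor i\theta\rfloor$ when $n$ is large, and
$x^{\theta_n}$ converges to $y$. Since $S$ is infinite and $X_S$ is
$\sigma$-invariant, (c) follows.
\end{proof}

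We will treat the torsionfree examples and the examples in $\A_p\A_q\A_0$
together. Fix a cyclic group $C=\langle a\rangle$, a commutative ring
$\Lambda$, and an element $\zeta\in\Lambda$, in one of the following two
ways.
\begin{enumerate}
\item[(I)] $C$ is infinite, $\zeta=\exp(\pi i/3)$, and $\Lambda=\Z[\zeta]$.
\item[(II)] For distinct primes $p$ and $q$, $C$ has order $q$, $\zeta$ is a
primitive $q^{th}$ root of unity in an algebraic closure of $\F_p$, and
$\Lambda=\F_p(\zeta)$.
\end{enumerate}
In both cases, $\Lambda$ is an integral domain with finitely generated
additive group, every element of $\Lambda$ is an integer polynomial in
$\zeta$, and $\zeta$ and $1-\zeta$ are units (in case~(I),
$\zeta(1-\zeta)=1$). Choose $h_0\in\Z[T]$ with $h_0(\zeta)=(1-\zeta)^{-1}$,
and put $h=(1-T)h_0$. Then $h(1)=0$ and $h(\zeta)=1$.

Let $Q=C\wr\Z$, with $t$ denoting the generator of $\Z$. This group is
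generated by $a$ and $t$, subject to the relations that the conjugates
$a_j=t^{-j}at^j$ commute with one another and, in case~(II), that $a^q=1$.
Define elements of the group ring $\Z Q$ by $u_j=h(a_j)$.

For an infinite subset $S$ of $\N$, put
\[K_S=\{x\in X_S\;|\;x_0=0\}\ ,\]
a compact open subset of $X_S$. Let $M_S$ be the additive group of functions
$f\colon K_S\times\Z\to\Lambda$ such that $f(\,\cdot\,,i)$ is locally
constant for every $i$, and is zero for all but finitely many $i$. Define
\[(tf)(x,i)=f(x,i-1)\ ,\qquad (af)(x,i)=\zeta^{x_i}f(x,i)\ .\]
These formulas give $(a_jf)(x,i)=\zeta^{x_{i+j}}f(x,i)$, so the relations of
$Q$ are satisfied and $M_S$ is a $\Z Q$-module. By the choice of $h$,
\[(u_jf)(x,i)=x_{i+j}\,f(x,i)\ .\]
Let $e_S\in M_S$ be the characteristic function of $K_S\times\{0\}$.

\begin{lemma}
Every $\Z Q$-submodule of $M_S$ is closed under multiplication by $\Lambda$,
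and $e_S$ generates $M_S$ as a $\Z Q$-module.
\label{lem:cyclic}
\end{lemma}

\begin{proof}
By lemma~\ref{lem:sequences}(a), $x_{i+1}=1$ whenever $x_i=0$. Therefore
$a_0u_0+a_1(1-u_0)$ acts on $M_S$ as multiplication by $\zeta$, which proves
the first assertion. Since $K_S$ is compact, a locally constant function from
$K_S$ to $\Lambda$ depends on only finitely many coordinates, so it is a
polynomial in the $x_j$ with coefficients in $\Lambda$. On functions
supported in $K_S\times\{0\}$, the element $u_j$ acts as multiplication by
$x_j$. So all such functions lie in the submodule generated by $e_S$, and
their translates by powers of $t$ span~$M_S$.
\end{proof}

From now on, a \emph{partition} will mean a partition of $\N$ into finitely
many infinite subsets, called its parts. For a partition $P$, define
\[M(P)=\bigoplus_{S\in P}M_S\ ,\qquad G(P)=M(P)\rtimes Q\ .\]
The component of $f\in M(P)$ in $M_S$ is denoted by $f_S$. By
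lemma~\ref{lem:cyclic}, $G(P)$ is generated by $a$, $t$, and the $e_S$. In
case~(I) it is torsionfree, and in case~(II) it lies in $\A_p\A_q\A_0$.

Since $Q$ is metabelian, $G(P)$ has derived length at most~$3$. To see that
the length is exactly~$3$, note that $a_0e_S=e_S$ and $a_1e_S=\zeta e_S$. The
commutator subgroup contains $[a_1,e_S]=(\zeta-1)e_S$ and $a_1a_0^{-1}$, and
these two elements do not commute.

Suppose that $P'$ is obtained from $P$ by dividing one part $S$ into two
infinite sets $S'$ and $S''$. We then call $P'$ an \emph{elementary
refinement} of $P$. Since $K_S=K_{S'}\cup K_{S''}$, restriction of functions
is an injective homomorphism $M_S\to M_{S'}\oplus M_{S''}$. Together with the
identity on the other summands and on $Q$, it defines an imbedding of $G(P)$
in $G(P')$, which we regard as an inclusion.

\begin{proposition}
If $P$ has only one part, then $G(P)$ is generated by two elements. If $P$ is
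any partition and $P'$ is an elementary refinement of $P$, then $G(P')$ is
generated by $G(P)$ and one more element.
\label{prop:upper}
\end{proposition}

\begin{proof}
Suppose that $P=\{\N\}$, and write $M=M_{\N}$ and $e=e_{\N}$. Let $H$ be the
subgroup generated by $b=(e,a)$ and $t$. Since $H$ maps onto $Q$ and $M$ is
abelian, $H\cap M$ is a submodule of $M$. We have $t^{-1}bt=(t^{-1}e,a_1)$,
and $a$ commutes with $a_1$, so $H\cap M$ contains
\[[b,t^{-1}bt]=(1-a_1)e+(a-1)t^{-1}e\ .\]
Every $x\in K_{\N}$ has $x_0=0$ and $x_{-1}=x_1=1$. The first term on the
right is therefore $(1-\zeta)e$, and is fixed by $1-u_0$. The second term is
supported in $K_{\N}\times\{-1\}$, and is annihilated by $1-u_0$. So
$(1-\zeta)e\in H\cap M$. Since $1-\zeta$ is a unit, lemma~\ref{lem:cyclic}
shows that $H\cap M=M$, and consequently $H=G(P)$.

For the second assertion, let $S=S'\cup S''$ be the part which is divided.
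The inclusion carries $e_S$ to $e_{S'}+e_{S''}$. So the subgroup generated by
$G(P)$ and $e_{S'}$ contains $Q$ and a module generator of every summand
of~$M(P')$.
\end{proof}

\section[Finite quotients]{Finite quotients}
\label{sec:finite}

We now show that the finite quotients of $G(P)$ separate its elements, but
carry no information about~$P$.

\begin{theorem}
For every partition $P$, the group $G(P)$ is residually finite. If $P'$ is an
elementary refinement of $P$, then the inclusion of $G(P)$ in $G(P')$ is a
profinite isomorphism.
\label{thm:profinite}
\end{theorem}

The proof uses a sequence of quotients of $G(P)$ which does not depend on
$P$. For $n\in\N$, put $O_n^0=\{x\in O_n\;|\;x_0=0\}$. Let $D_n$ be the group
of finitely supported functions from $O_n^0\times\Z$ to $\Lambda$, with $Q$
acting by the same formulas as before, and for $m\in\N$ put
\[E_m=(D_1\oplus\cdots\oplus D_m)\rtimes Q\ .\]
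Each $n$ lies in exactly one part $S$ of $P$, and sending $f$ to the
restriction of $f_S$ to $O_n^0\times\Z$ is a homomorphism from $M(P)$ to
$D_n$. These homomorphisms, with the identity on $Q$, define
\[\pi_m\colon G(P)\to E_m\ .\]
By lemma~\ref{lem:sequences}(b), the points of $O_n^0$ are isolated in $K_S$
when $n\in S$, and do not lie in $K_S$ when $n\notin S$. It follows that
$\pi_m$ is surjective, and that its kernel consists of those $f\in M(P)$ for
which every $f_S$ is supported in $K_S^m\times\Z$, where $K_S^m$ is the
compact set $K_S-(O_1\cup\cdots\cup O_m)$.

\begin{lemma}
Every homomorphism from $G(P)$ to a finite group factors through $\pi_m$ for
some~$m$.
\label{lem:factor}
\end{lemma}

\begin{proof}
The kernel of the homomorphism meets $M(P)$ in a submodule of finite index.
Let $W$ be the quotient module. We must show that for some $m$, the kernel of
$\pi_m$ maps to zero in $W$.

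Choose $L\geq1$ so that $t^L$ acts trivially on $W$. Then $a_j$ and $a_{j+L}$
have the same action on $W$, so $u_j-u_{j+L}$ annihilates $W$ for every $j$.
Only finitely many sequences are fixed by $\sigma^L$, so we may choose $m$
such that none of them lies in an $O_n$ with $n>m$. Fix a part $S$. By
lemma~\ref{lem:sequences}(b), no point of $K_S^m$ is fixed by $\sigma^L$. By
compactness, there is a finite set $J\subset\Z$ such that every $x\in K_S^m$
satisfies $x_j\neq x_{j+L}$ for some $j\in J$. Put
\[c=\prod_{j\in J}\bigl(1-(u_j-u_{j+L})^2\bigr)\in\Z Q\ .\]
Then $c$ acts as the identity on $W$, while $cf=0$ for every $f\in M_S$ which
is supported in $K_S^m\times\{0\}$. So every such $f$ maps to zero in $W$. As
$S$ ranges over the parts of $P$, these functions and their translates by
powers of $t$ span the kernel of~$\pi_m$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:profinite}]
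The surjections $\pi_m$ are compatible with the projections $E_{m+1}\to E_m$.
By lemma~\ref{lem:factor}, they induce an isomorphism from $\widehat{G(P)}$
to $\varprojlim\widehat{E_m}$. The same is true for $P'$, and the map $\pi_m$
for $G(P')$ restricts to the map $\pi_m$ for $G(P)$. So the inclusion is a
profinite isomorphism.

The group $Q$ is residually finite, since by~\cite{Hall} every finitely
generated metabelian group is. So it remains to find a finite quotient of
$G(P)$ in which a given nonzero $f\in M(P)$ survives. Choose $S$, $x$ and
$i_0$ with $f_S(x,i_0)\neq0$. The periodic sequences are dense in $K_S$,
because $K_S$ is open in $X_S$, and $f_S(\,\cdot\,,i_0)$ is locally constant.
So we may take $x$ to be periodic. Choose a multiple $L$ of its period, so
large that $f_S(x,i_0+jL)=0$ for all $j\neq0$. Since the additive group of
$\Lambda$ is finitely generated, there is $N\geq1$ with
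$f_S(x,i_0)\notin N\Lambda$, and $\Lambda/N\Lambda$ is finite.

Let $W$ be the finite group of functions from $\Z/L$ to $\Lambda/N\Lambda$.
Since $x_i$ depends only on $i$ modulo $L$, the formulas $(tw)(i)=w(i-1)$ and
$(aw)(i)=\zeta^{x_i}w(i)$ make $W$ a $\Z Q$-module. Define a module
homomorphism $\psi\colon M(P)\to W$ by
\[\psi(f')(i)=\sum_{j\in\Z}f'_S(x,i+jL)+N\Lambda\ .\]
Then $\psi(f)(i_0)\neq0$, and $\psi$ extends to a homomorphism from $G(P)$ to
the finite group $W\rtimes\Aut(W)$.
\end{proof}

\section[Numbers of generators]{Numbers of generators}
\label{sec:generators}

This section contains the proof of the main theorem.

\begin{theorem}
Let $r\geq2$. There is a chain $G_r<G_{r+1}<\cdots$ of finitely generated,
residually finite, solvable groups of derived length~$3$ such that for all
$n\geq r$:
\begin{enumerate}
\item[{\rm(a)}] The inclusion of $G_n$ in $G_{n+1}$ is a profinite
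isomorphism.
\item[{\rm(b)}] $\delta(G_n)=r$ and $d(G_n)=n$.
\item[{\rm(c)}] $d(H)\geq(n-r+1)/3$ for every subgroup $H$ of finite index
in~$G_n$.
\end{enumerate}
The groups may all be taken to be torsionfree. Alternatively, given distinct
primes $p$ and $q$, they may all be taken to lie in $\A_p\A_q\A_0$.
\label{thm:main}
\end{theorem}

What is still needed is a lower bound for the number of generators. This
comes from the nonperiodic sequence $y$, which played no part in
section~\ref{sec:finite}.

\begin{proposition}
If $P$ has $k$ parts, then $d(H)\geq(1-\theta)k>k/3$ for every subgroup $H$
of finite index in $G(P)$.
\label{prop:lower}
\end{proposition}

\begin{proof}
Let $V$ be the group of finitely supported functions from $\Z$ to $\Lambda$,
made into a $\Z Q$-module by $(tv)(i)=v(i-1)$ and $(av)(i)=\zeta^{y_i}v(i)$.
Every nonzero submodule of $V$ is infinite, since the translates of a nonzero
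element by the powers of $t$ are distinct.

Let $S$ be a part of $P$, and let $j$ be an integer with $y_j=0$. By
lemma~\ref{lem:sequences}(c), $\sigma^jy\in K_S$, so we may define
$\phi_{S,j}\colon M(P)\to V$ by
\[\phi_{S,j}(f)(i)=f_S(\sigma^jy,\,i-j)\ .\]
This commutes with the action of $t$. It commutes with the action of $a$
because $(\sigma^jy)_{i-j}=y_i$. It carries $e_S$ to the characteristic
function of $\{j\}$, and carries $e_{S'}$ to zero for every other part $S'$.
Therefore the homomorphisms $\phi_{S,j}$ are linearly independent
over~$\Lambda$.

Suppose that $H$ is generated by $(f_1,g_1),\ldots,(f_d,g_d)$, where
$d<(1-\theta)k$. Choose an integer $c\geq 0$ so that every component of every
$f_l$ vanishes at all points $(x,i)$ with $|i|>c$. For $L\geq1$, let $\Phi_L$
be the $\Lambda$-module spanned by the $\phi_{S,j}$ with $S\in P$,
$1\leq j\leq L$ and $y_j=0$. By $(*)$, it is free of rank at least
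$k\bigl((1-\theta)L-1\bigr)$. For $\phi\in\Phi_L$, each $\phi(f_l)$ is
supported in the interval $[1-c,L+c]$. So
\[\phi\mapsto\bigl(\phi(f_1),\ldots,\phi(f_d)\bigr)\]
is a $\Lambda$-linear map from $\Phi_L$ to a free $\Lambda$-module of rank
$d(L+2c)$. When $L$ is large, this is smaller than the rank of $\Phi_L$.
Since $\Lambda$ is an integral domain, there is then a nonzero
$\phi\in\Phi_L$ with $\phi(f_l)=0$ for all $l$.

The action of $Q$ on $V$ is $\Lambda$-linear, so $\phi$ is a homomorphism of
$\Z Q$-modules. Thus $\ker(\phi)\rtimes Q$ is a subgroup of $G(P)$, and it
contains $H$. Its index is the cardinality of $\phi(M(P))$, which is a
nonzero submodule of $V$ and so is infinite. This contradicts the assumption
that $H$ has finite index.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use case~(I) for the torsionfree groups, and case~(II) for the groups in
$\A_p\A_q\A_0$. Let $P_1=\{\N\}$, and for each $k\geq1$ let $P_{k+1}$ be an
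elementary refinement of $P_k$. Put
\[\Gamma_k=G(P_k)\times C^{r-2}\ .\]
These groups have derived length~$3$, and they are torsionfree in case~(I)
and lie in $\A_p\A_q\A_0$ in case~(II). By theorem~\ref{thm:profinite}, they
are residually finite, and the inclusions
$\Gamma_1\leq\Gamma_2\leq\cdots$ are profinite isomorphisms.

By proposition~\ref{prop:upper}, $d(\Gamma_1)\leq r$. On the other hand,
$\Gamma_1$ maps onto $C^{r-1}\times\Z$, and hence onto $(\Z/q)^r$, where $q$
is any prime in case~(I) and is the order of $C$ in case~(II). So
$d(\Gamma_1)=\delta(\Gamma_1)=r$, and consequently $\delta(\Gamma_k)=r$ for
all~$k$.

Proposition~\ref{prop:upper} also gives $d(\Gamma_{k+1})\leq d(\Gamma_k)+1$.
A subgroup $H$ of finite index in $\Gamma_k$ projects onto a subgroup of
finite index in $G(P_k)$, so proposition~\ref{prop:lower} gives $d(H)>k/3$.
In particular, $d(\Gamma_k)$ is unbounded. For $n\geq r$, let $k(n)$ be the
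smallest $k$ for which $d(\Gamma_k)\geq n$. Since $d(\Gamma_k)$ starts at $r$
and increases by at most~$1$ at each step, we have $d(\Gamma_{k(n)})=n$,
$k(n)<k(n+1)$, and $k(n)\geq n-r+1$. The groups $G_n=\Gamma_{k(n)}$ therefore
satisfy (a), (b), and~(c).
\end{proof}

The theorem has a consequence for Nielsen equivalence.
M. Dunwoody~\cite{Dunwoody} proved that in a finite solvable group $F$, any
two generating $n$-tuples with $n>d(F)$ are related by Nielsen
transformations. Take $r=2$, $n\geq3$, and any generating $n$-tuple of $G_n$.
Its image in each finite quotient can be transformed to a tuple in which
$n-2$ of the entries equal~$1$. In $G_n$ itself, no sequence of Nielsen
transformations produces even one such entry.

\section[Varieties]{Varieties of solvable groups}
\label{sec:varieties}

To see that theorem~\ref{thm:main} is sharp, we use the following result of
Noskov~\cite{Noskov}.

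\begin{theorem}
If $G$ is a finitely generated metabelian group and $\delta=\delta(G)$, then
$d(G)\leq(\delta^2+5\delta+2)/2$.
\label{thm:Noskov}
\end{theorem}

\noindent Theorems~\ref{thm:main} and~\ref{thm:Noskov} together give:

\begin{corollary}
The class of solvable groups of derived length at most $l$ has the Mel'nikov
property if and only if $l\leq2$. In particular, the class of amenable groups
does not have the Mel'nikov property.
\label{coro:length}
\end{corollary}

The examples of case~(II) allow a finer statement.

\begin{corollary}
Let $m_1,\ldots,m_l$ be nonnegative integers different from~$1$. Let $s$ be
the largest index for which $m_s=0$, or $s=0$ if there is none.
\begin{enumerate}
\item[{\rm(a)}] If $s\leq2$, then $\A_{m_1}\cdots\A_{m_l}$ has the Mel'nikov
property.
\item[{\rm(b)}] If $s\geq3$ and $m_1\cdots m_{s-1}$ is not a prime power,
then $\A_{m_1}\cdots\A_{m_l}$ does not have the Mel'nikov property.
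\end{enumerate}
\label{coro:varieties}
\end{corollary}

\begin{proof}
Suppose that $s\leq2$, and let $G$ be a finitely generated group in the
variety. It has a metabelian normal subgroup $N$ such that $G/N$ lies in
$\A_{m_3}\cdots\A_{m_l}$ (we take $N=G$ if $l\leq2$). None of
$m_3,\ldots,m_l$ is zero, so repeated use of Schreier's index formula shows
that $G/N$ is finite, with order bounded in terms of $d(G/N)$ and the $m_i$.
Since $d(G/N)\leq\delta(G)$, the index of $N$ is bounded in terms of
$\delta(G)$ and the $m_i$. Now $N$ is finitely generated and $\widehat{N}$ is
an open subgroup of the same index in $\widehat{G}$, so Schreier's formula
bounds $\delta(N)$ as well. Theorem~\ref{thm:Noskov} then bounds $d(N)$, and
$d(G)\leq d(N)+\delta(G)$. This proves~(a).

Under the hypotheses of (b), there are indices $i<j<s$ and distinct primes
$p$ and $q$ with $p\,|\,m_i$ and $q\,|\,m_j$, where every prime is considered
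to divide~$0$. For otherwise, since $s-1\geq2$ and no $m_i$ equals~$1$, the
numbers $m_1,\ldots,m_{s-1}$ would all be powers of a single prime. So the
variety contains $\A_p\A_q\A_0$, and theorem~\ref{thm:main} applies.
\end{proof}

\section[Questions]{Questions}
\label{sec:questions}

Our construction gives no control over defining relations, whereas Wise's
examples are finitely presented. This suggests:

\medskip\noindent \emph{Question 1:} Does the class of finitely presented
solvable groups have the Mel'nikov property?\medskip

In case~(II) we needed $p\neq q$, in order that $a$ could act with two
different eigenvalues. The smallest of the varieties not covered by
corollary~\ref{coro:varieties} is the subject of the next question.

\medskip\noindent \emph{Question 2:} For a prime $p$, does $\A_p\A_p\A_0$
have the Mel'nikov property?\medskip

Finally, the lower bound in proposition~\ref{prop:lower} is detected by a
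module which has no nonzero finite quotients. By theorems of
Jategaonkar~\cite{Jategaonkar} and Roseblade~\cite{Roseblade}, finitely
generated abelian-by-polycyclic groups are residually finite, so no argument
of this kind can apply to them.

\medskip\noindent \emph{Question 3:} Does the class of abelian-by-polycyclic
groups have the Mel'nikov property?

\end{document}
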